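\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{A single wall can set the pace of forgetting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system with a Hamiltonian interior may lose the memory of its past through its wall. It is commonly held that the asymptotic rate of this loss, the Liouvillian gap, must then vanish at least as fast as the inverse of the length $L$ of the system. We prove that it need not vanish at all. An explicit translation invariant quantum chain is constructed, with nearest neighbour interactions and a fixed finite number of states per site. An absorbing wall of strength $\gamma$ acts on the first site only. For every $L\geq2$ and every $\gamma>0$ the stationary state is unique and the gap lies between $\kappa/16$ and $800\kappa$, where $\kappa=\min(\gamma,1/\gamma)$. The time needed to forget an arbitrary initial state with accuracy $\epsilon$ is $(2^L+\ln(1/\epsilon))/\kappa$, up to numerical factors. The finite speed of signals delays the last stage of relaxation but does not force its rate to vanish.
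\end{abstract}
\maketitle

\section{Introduction}

Forgetting takes time. A system left completely alone does not forget at all, since Hamiltonian motion, classical or quantum mechanical, keeps different initial states as distinguishable as they were at the start. Real systems have boundaries, where information can leave. The boundary of a large system is however a very small part of it, and one may ask how much so small a part can achieve.

De Hemptinne (1999) has argued that irreversibility is entirely imported from the surroundings. He writes the equation of motion as
\begin{equation}
\frac{df}{dt}=[f,H]+J, \label{source}
\end{equation}
where the bracket is conservative and $J$ is a source and sink term located at the wall. He claims that this mechanism leads to complete loss of memory, which he calls {\em strong irreversibility}. The rate is said to be controlled by the wall when the coupling is weak and by internal redistribution when it is strong. The argument is qualitative, and no rate is derived there from eq.~(\ref{source}).

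The question has since become quantitative in the quantum mechanical version of the equation, where $f$ is a density matrix and $J$ has the form found by Lindblad (1976) and by Gorini {\em et al.} (1976). The field is reviewed by Landi {\em et al.} (2022). The asymptotic rate of relaxation is the spectral gap $\Delta$ of the generator. For solvable chains of length $L$ damped at their ends, $\Delta$ is typically of order $L^{-3}$ (Prosen 2008, Shibata and Katsura 2020). \v{Z}nidari\v{c} (2015) found larger gaps in chaotic chains, and put forward a generic bound: with a local Hamiltonian and dissipation on a fixed number of sites, $\Delta$ cannot be larger than a quantity of order $1/L$.

Mori and Shirai (2020) pointed out that $1/\Delta$ may be much shorter than the time actually needed for relaxation. In their boundary damped chains the gap nevertheless closes. A gap that stays open while the relaxation time diverges was obtained by Haga {\em et al.} (2021), but with dissipation throughout the bulk. For strong boundary dissipation, a size independent gap has been suggested on the basis of perturbation theory (Zhou 2026); the sum rule of section {\bf III} shows that strong dissipation alone does not ensure it. We know of no earlier proof that the gap can stay open when the bulk is local, time independent and strictly Hamiltonian.

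The present contribution gives such a proof. It exhibits a chain for which strong irreversibility holds for every initial state, at an asymptotic rate bounded below independently of the length. Both the gap and the total relaxation time are determined, up to numerical factors, for all lengths and all strengths of the wall.

The system and the results are presented in the next section. Section {\bf III} answers some objections. In section {\bf IV} the dynamical equation is reduced to the motion of a front. Section {\bf V} contains the main estimate, valid for walls of nearly unit strength. It is extended to all strengths in section {\bf VI}, where the proofs are completed.

\section{Relaxation scenario}

Let us consider sites $j=0,\dots,L-1$, with $L\geq2$. The wall is on the left, at site $0$. Each site has the orthonormal states
\[
\ket{0},\qquad \ket{1_s},\qquad \ket{2_s},\qquad s=-W,\dots,W,\qquad W=1000 .
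\]
The digit $0$, $1$ or $2$ is the value of the occupation number $n$. The integer label $s$ is the value of an internal energy $e$, and $e\ket0=0$. With $\hbar=1$, the Hamiltonian is
\begin{equation}
H=\sum_{j=0}^{L-1}e_j+\sum_{j=0}^{L-2}h_{j,j+1}, \label{ham}
\end{equation}
\begin{equation}
h=\lambda\sum_s\ket{2_s,0}\bra{0,1_s}
+\frac1{\sqrt\pi}\sum_{s,s'}\ket{2_s,1_{s'}}\bra{0,2_s}+\text{h.c.},
\qquad\lambda=20. \label{bond}
\end{equation}
Nothing in these terms depends on $L$ or on the wall. The two processes in $h$ act on orthogonal subspaces. Their norms are $\lambda$ and $a=\sqrt{(2W+1)/\pi}$, so that
\begin{equation}
\|h\|=a,\qquad a^2<637,\qquad a<25.3 .
\end{equation}

The digits change only by the moves $01\leftrightarrow20$ and $02\leftrightarrow21$. Hence $H$ conserves the charge
\begin{equation}
Q=\sum_j2^jn_j .
\end{equation}
The idea of an exponentially weighted charge is borrowed from work on modulated symmetries (Sala {\em et al.} 2022) and from the quantum breakdown model (Lian 2023). It is known that such a charge makes relaxation through a boundary exponentially long (Wang {\em et al.} 2025). The labels $s$ and the amplitudes in eq.~(\ref{bond}) are introduced here to control the gap.

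The wall empties site $0$, as spontaneous emission would. Let $C_\alpha=\ket0\bra\alpha$ act on that site, $\alpha$ running through its occupied states, and let $P=\sum_\alpha C_\alpha^\dagger C_\alpha$ be the projector on $n_0\neq0$. Equation (\ref{source}) becomes
\begin{equation}
\frac{d\rho}{dt}={\cal L}\rho=-i[H,\rho]
+\gamma\Big(2\sum_\alpha C_\alpha\rho\,C_\alpha^\dagger-P\rho-\rho P\Big). \label{master}
\end{equation}
The empty chain $\Omega=\ket{0,\dots,0}$ is stationary. After removing one zero eigenvalue of $\cal L$ to account for it, we define the gap $\Delta$ as the least value of $-\re\mu$ over the remaining eigenvalues $\mu$, counted with algebraic multiplicity. The whole space of operators is considered, with no restriction to a symmetry sector.

Relaxation proceeds in two steps. An excitation far from the wall first launches a front, which leaves a trail behind it:
\[
00001\to00020\to00210\to02110\to21110 .
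\]
This step is reversible. However, the front can advance in $2W+1$ ways and retreat in only one, and different trails acquire different phases because their energies differ. Echoes returning from the wall therefore nearly cancel. In the second step the wall removes one or two units of charge, and the process starts again. We shall prove the following.

\medskip
\noindent{\bf Theorem 1.} {\em Let $\kappa=\min(\gamma,1/\gamma)$. For every $L\geq2$ and every $\gamma>0$, the only stationary state of eq.~(\ref{master}) is $\ket\Omega\bra\Omega$, and}
\begin{equation}
\frac{\kappa}{16}\;\leq\;\Delta\;\leq\;\min\Big(\frac\gamma2,\frac{800}\gamma\Big). \label{gap}
\end{equation}

Let $\tau(\epsilon)$ be the first time at which $\frac12\big\|\rho(t)-\ket\Omega\bra\Omega\big\|_1\leq\epsilon$ for every initial density matrix, $\|\cdot\|_1$ being the trace norm.

\medskip
\noindent{\bf Theorem 2.} {\em For every $L\geq2$, $\gamma>0$ and $0<\epsilon\leq1/2$,}
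\begin{equation}
\frac1{7000}\;\leq\;\frac{\kappa\,\tau(\epsilon)}{2^L+\ln(1/\epsilon)}\;\leq\;2000 . \label{time}
\end{equation}

\section{Objections}

\subsection{Finite speed}

Signals travel at finite speed in a chain with bounded local interactions (Lieb and Robinson 1972). A disturbance at the far end needs a time of order $L$ to reach the wall, and this seems to forbid Theorem 1.

The objection bounds $\tau$, not $1/\Delta$. The generator is not a normal operator, and the coefficient of a decaying exponential may be very large. This is the distinction stressed by Mori and Shirai (2020). The two theorems show how far it can go: here $\Delta\,\tau(1/2)$ is of order $2^L$.

\subsection{Sum rules}

It may also be said that a fixed amount of damping has to be shared among $L$ modes. This is correct if such modes exist. Suppose that $H$ were replaced by a Hamiltonian conserving $\sum_jn_j$, with $H\Omega=0$. On the subspace $\sum_jn_j=1$, the trace of $P$ is $1/L$ times the dimension. Hence $H-i\gamma P$ has there an eigenvector $\psi$ whose eigenvalue $E$ satisfies $\im E\geq-\gamma/L$. Since ${\cal L}\,\ket\psi\bra\Omega=-iE\,\ket\psi\bra\Omega$, we obtain $\Delta\leq\gamma/L$. The chain (\ref{ham}) escapes this argument because an excitation cannot approach the wall without multiplying.

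One sum rule survives for every Hamiltonian. If $D$ is the dimension of the Hilbert space, the trace of $\cal L$ is $-2\gamma D\tr P$, with $\tr P\leq D-1$. It is the sum of $D^2-1$ eigenvalues with real parts at most $-\Delta$, so that $\Delta\leq2\gamma$. With this wall, no Hamiltonian can have a gap that grows with $L$. The dependence on $L$ in Theorem 1 is thus the best possible.

\subsection{Choice of the system}

The number of states per site, $4003$, is large. It was chosen so that all estimates can be checked by hand, and it does not grow with $L$. One may add $93$ further states $\ket{2_s}$, with $e=0$, which are absorbed by the wall and take part in the second process of eq.~(\ref{bond}) only. The proofs are unchanged, and each site then consists of twelve spins $1/2$. The results therefore hold also for a periodic spin $1/2$ chain with interactions of finite range, damped on its first twelve spins.

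The chain is certainly special. It disproves the $1/L$ bound as a consequence of locality. It does not contradict that bound as a description of typical chains.

\section{The dynamical equation}

\subsection{Removal of the source}

It will be useful to give the wall a complex strength. We define
\begin{equation}
K(\sigma)=H+\sigma P,\qquad U(t)=e^{-itK(\sigma)},\qquad\im\sigma<0 .
\end{equation}
The operator $K$ commutes with $Q$, and $\|U(t)\chi\|$ does not increase with $t$ for any vector $\chi$. The physical value is $\sigma=-i\gamma$, for which
\begin{equation}
{\cal L}\rho=-i(K\rho-\rho K^\dagger)+2\gamma\sum_\alpha C_\alpha\rho\,C_\alpha^\dagger . \label{split}
\end{equation}

The first term preserves the charges on both sides of $\rho$, while the second lowers them strictly. Thus $\cal L$ is block triangular and has the same eigenvalues as its first term, a known property of master equations without gain (Torres 2014). These eigenvalues are $-i(E-\overline{E'})$, where $E$ and $E'$ run through the eigenvalues of $K$. Their real parts are $\im E+\im E'$. Since $K\Omega=0$,
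\begin{equation}
\Delta=\min\{-\im E:\ E\text{ is an eigenvalue of }K(-i\gamma)\text{ on }\Omega^\perp\}. \label{reduce}
\end{equation}

\subsection{Front, trail and background}

For an integer $q>0$, let $2^{r(q)}$ be the largest power of $2$ dividing $q$. Let ${\cal H}_r$ be spanned by the configurations with $r(Q)=r$. Since $Q\leq2^{L+1}-2$, the space $\Omega^\perp$ is the sum of ${\cal H}_0,\dots,{\cal H}_L$. Each of them is invariant under $H$ and $P$.

On ${\cal H}_0$ the charge is odd. Hence $n_0=1$, $P=1$ and
\begin{equation}
\|U(t)\|_{{\cal H}_0}=e^{t\im\sigma}. \label{odd}
\end{equation}

Let now $1\leq r\leq L-1$, and let $k$ be the first occupied site of a configuration in ${\cal H}_r$. Clearly $k\leq r$. If $k=r$, then $n_r=1$. If $k<r$, divisibility of $Q$ by $2^{k+1}$ requires $n_k=2$. This carries one unit to the next binary place, which forces $n_{k+1}=1$, and so on up to site $r-1$. At site $r$ the carry and $n_r$ must have an odd sum. The digits are therefore of one of the two forms
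\begin{equation}
\underbrace{0\cdots0}_{r}\;1\;\cdots\qquad\text{or}\qquad
\underbrace{0\cdots0}_{k}\;2\;\underbrace{1\cdots1}_{r-1-k}\;n_r\;\cdots,\quad n_r\in\{0,2\}. \label{forms}
\end{equation}
Conversely all these configurations belong to ${\cal H}_r$, whatever the labels and the digits beyond site $r$.

Let $\cal R$ be the span of the first kind. The span of the second kind is a product ${\cal T}\otimes{\cal B}$. The {\em trail} space $\cal T$ has as basis the words $(s_1,\dots,s_m)$, with $0\leq m\leq r-1$, which list the labels on sites $r-1,\dots,r-m$. The front is the digit $2$ at site $k=r-1-m$. The {\em background} space $\cal B$ describes the label of the front and the sites $j\geq r$, with $n_r\neq1$.

Let $A$ be the operator on $\cal T$ that appends a letter,
\[
A\ket{s_1,\dots,s_m}=\frac1{\sqrt\pi}\sum_s\ket{s_1,\dots,s_m,s},
\]
and annihilates the words of length $r-1$. We have $\|A\|\leq a$. Let $\mathsf E$ multiply each word by the sum of its letters, and let $\Pi$ project on the words of length $r-1$, for which the front touches the wall. We put
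\begin{equation}
T=\mathsf E+\sigma\Pi+A+A^\dagger .
\end{equation}

The only pairs of digits on which $h$ acts are $01$, $20$, $02$ and $21$. In the configurations (\ref{forms}), the bonds within the first $r$ sites therefore give $A+A^\dagger$. The bond $(r,r+1)$ is inactive if $n_r=1$, and otherwise keeps $n_r$ in $\{0,2\}$. The bond $(r-1,r)$ acts only between $\cal R$ and the empty word $\ket\emptyset$. Hence, on ${\cal H}_r={\cal R}\oplus({\cal T}\otimes{\cal B})$,
\begin{equation}
K=\begin{pmatrix}H_R&\lambda\,\bra\emptyset\otimes V^\dagger\\
\lambda\,\ket\emptyset\otimes V&\;T\otimes1+1\otimes H_B\end{pmatrix}. \label{block}
\end{equation}
Here $H_R$ is $e_r$ plus the Hamiltonian of the sites $j>r$, and $H_B$ is the internal energy of the front plus the Hamiltonian of the sites $j\geq r$. Both are Hermitian. The isometry $V:{\cal R}\to{\cal B}$ empties site $r$ and hands its label to the front. It satisfies $H_BV-VH_R=h_{r,r+1}V$, the right side being absent if $r=L-1$. Therefore
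\begin{equation}
\|H_BV-VH_R\|\leq a . \label{defect}
\end{equation}
The background is an interacting many body system, but eq.~(\ref{defect}) is all we shall need to know about it.

For $r=L$ only the second form in (\ref{forms}) occurs, with no site $r$. The background is then the label of the front alone, and $K=T\otimes1+1\otimes H_B$.

\section{Motion of the front}

Throughout this section we assume
\begin{equation}
|\sigma+i|\leq\frac1{10}, \label{disc}
\end{equation}
and call the region $-\frac1{10}\leq\im z\leq0$ {\em the strip}. We shall show that $K$ has no eigenvalue there on $\Omega^\perp$, and bound its resolvent.

\subsection{Self--energy}

The words form a tree. Eliminating its levels one after the other, starting from the wall, leads to the recursion
\begin{equation}
\Sigma_0(z)=\sigma,\qquad G_k(z)=\frac1{z-\Sigma_k(z)},\qquad
\Sigma_{k+1}(z)=\frac1\pi\sum_{s=-W}^WG_k(z-s). \label{rec}
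\end{equation}
Recursions of this type are familiar for a particle that leaves a string behind it (Brinkman and Rice 1970, Kane {\em et al.} 1989) and for motion on trees (Abou--Chacra {\em et al.} 1973). What is required here is control {\em below} the real axis, uniformly in $k$.

\medskip
\noindent{\bf Lemma 1.} {\em For all $k\geq0$ and all $z$ in the strip, the recursion is well defined and}
\begin{equation}
|G_k(z)|\leq\frac43,\qquad|\Sigma_k(z)+i|\leq0.105+\frac{|\re z|}{100}. \label{self}
\end{equation}

To prove this, fix $z_0$ in the strip with $|\re z_0|\leq\frac12$. We show by induction on $k$ that
\begin{equation}
|\Sigma_k(z_0)+i|\leq\frac1{10},\qquad
|\Sigma_k(z_0+n)-\Sigma_k(z_0)|\leq\frac{|n|}{100}\quad(n\in\mathbb Z). \label{ind}
\end{equation}
For $k=0$ this follows from eq.~(\ref{disc}). Assume it for some $k$ and put $w=z_0-\Sigma_k(z_0)$. Then $0.8\leq\im w\leq1.1$ and $|\re w|\leq0.6$, so that $|w|<1.3$ and $\im w/|w|\geq0.8$. Write $n_*=\max(1,|n|)$. The number $|w+n|$ is at least $\im w$. It is also at least the distance $|n|\im w/|w|$ from $-n$ to the line through $0$ and $w$. Together with eq.~(\ref{ind}), this gives
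\begin{equation}
|w+n|\geq\tfrac45n_*,\qquad|z_0+n-\Sigma_k(z_0+n)|\geq\tfrac34n_* . \label{denom}
\end{equation}
Thus $g_n=G_k(z_0+n)$ exists and $|g_n|\leq4/(3n_*)$. We shall use $\ell=\sum_{n=1}^W1/n<\ln W+0.58<7.5$.

Let us first propagate the second inequality of (\ref{ind}). For $n>0$,
\[
\Sigma_{k+1}(z_0+n)-\Sigma_{k+1}(z_0)
=\frac1\pi\Big(\sum_{m=W+1}^{W+n}g_m-\sum_{m=-W}^{-W+n-1}g_m\Big).
\]
Over the first range, the sum of $1/m_*$ is at most $n/W$. Over the second it is at most $(1+2\ell)n/W$. Indeed, if $n\leq W$ the terms increase, and their mean is at most $\ell/W$. If $n>W$ their sum is at most $1+2\ell+(n-W)/W\leq(1+2\ell)n/W$. The difference is therefore bounded by
\[
\frac4{3\pi}\,\frac{2+2\ell}{W}\,n<0.008\,n .
\]
The case $n<0$ is the same after reversing the ranges.

For the first inequality of (\ref{ind}), we compare $\Sigma_{k+1}(z_0)=\pi^{-1}\sum_{|n|\leq W}g_n$ with the expansion
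\[
\pi\cot\pi w=\frac1w+\sum_{n\geq1}\Big(\frac1{w+n}+\frac1{w-n}\Big).
\]
We have $g_0=1/w$. For $n\neq0$, eqs.~(\ref{ind}) and (\ref{denom}) give $|g_n-1/(w+n)|\leq1/(60|n|)$. The $n$th bracket in the expansion equals $2w/(w^2-n^2)$ and has modulus at most $2.6/(0.64\,n^2)$. Hence
\[
|\Sigma_{k+1}(z_0)-\cot\pi w|\leq\frac{2\ell}{60\pi}+\frac{2.6}{0.64\,\pi W}<0.080+0.002 .
\]
Finally $|e^{2\pi iw}|\leq e^{-1.6\pi}<e^{-5}$, so that
\[
|\cot\pi w+i|=\frac{2|e^{2\pi iw}|}{|1-e^{2\pi iw}|}<0.014 .
\]
The three errors add up to less than $1/10$, which completes the induction. Every point of the strip is of the form $z=z_0+n$ with $|n|\leq|\re z|+\frac12$, and Lemma 1 follows.

The cancellation of echoes announced in section {\bf II} is visible in the last step. The cotangent is close to $-i$ whatever the precise value of $w$, so that errors do not accumulate from site to site.

\subsection{The trail}

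For $z$ in the strip, let $\mathsf G$ be the diagonal operator on $\cal T$ whose entry at the word $(s_1,\dots,s_m)$ is $G_{r-1-m}(z-s_1-\dots-s_m)$. Different words have different extensions, so $A^\dagger\mathsf GA$ is diagonal. The recursion (\ref{rec}) states precisely that $\mathsf G^{-1}=z-\mathsf E-\sigma\Pi-A^\dagger\mathsf GA$. Multiplying out, we find
\begin{equation}
z-T=(1-A^\dagger\mathsf G)\,\mathsf G^{-1}\,(1-\mathsf GA).
\end{equation}
The operators $\mathsf GA$ and $A^\dagger\mathsf G$ have norms at most $4a/3<34$, and their $r$th powers vanish. The outer factors thus have inverses of norm at most $34^r/33$. Moreover $A^\dagger\mathsf G\ket\emptyset=0$ and $\bra\emptyset\mathsf GA=0$. It follows that
\[
\|(z-T)^{-1}\|\leq34^{2r},\qquad\bra\emptyset(z-T)^{-1}\ket\emptyset=G_{r-1}(z).
\]
The strip is invariant under real translations. By diagonalising $H_B$ we conclude that $R=(z-T\otimes1-1\otimes H_B)^{-1}$ exists throughout the strip, with
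\begin{equation}
\|R\|\leq34^{2r},\qquad\bra\emptyset R\ket\emptyset=G_{r-1}(z-H_B). \label{trail}
\end{equation}

\subsection{The background}

It remains to exclude long lived states in which the background prevents the front from starting. For $1\leq r\leq L-1$, elimination of ${\cal T}\otimes{\cal B}$ from $z-K$ in eq.~(\ref{block}) leaves the operator
\begin{equation}
F=z-H_R-\lambda^2V^\dagger G_{r-1}(z-H_B)V
\end{equation}
on $\cal R$.

\medskip
\noindent{\bf Lemma 2.} {\em Throughout the strip, $F$ is invertible and $\|F^{-1}\|\leq200$.}
\medskip

Suppose on the contrary that $\|\psi\|=1$ and $\|F\psi\|\leq0.005$. Put $\phi=\lambda G_{r-1}(z-H_B)V\psi$ and $\Sigma=\Sigma_{r-1}(z-H_B)$. Then
\begin{align}
(z-H_B-\Sigma)\phi&=\lambda V\psi, \label{first}\\
(z-H_R)\psi&=\lambda V^\dagger\phi+F\psi. \label{second}
\end{align}
We write $x=\|\phi\|$, $y=-\im z\in[0,0.1]$, $\xi=\|(\re z-H_B)\phi\|$ and $\delta=\|(\Sigma+i)\phi\|$. Lemma 1, applied in an eigenbasis of $H_B$, gives $\delta\leq0.105\,x+\xi/100$. Equation (\ref{first}) gives $\xi\leq20+1.1\,x+\delta$. Hence $0.99\,\delta\leq0.116\,x+0.2$, and
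\begin{equation}
\delta\leq0.12\,x+0.21 . \label{delta}
\end{equation}

The balance of probability requires $x$ to be small. Take the scalar product of eq.~(\ref{first}) with $\phi$ and that of eq.~(\ref{second}) with $\psi$, and add the imaginary parts. The terms in $\lambda$ cancel, leaving
\[
-\im\langle\phi,\Sigma\phi\rangle=y(1+x^2)+\im\langle\psi,F\psi\rangle .
\]
The left side is at least $x^2-x\delta$. By eq.~(\ref{delta}), $0.78\,x^2-0.21\,x\leq0.105$. This polynomial exceeds $0.107$ at $x=0.53$ and increases afterwards. Therefore
\begin{equation}
x<0.53 . \label{small}
\end{equation}

The balance of energy requires $x$ to be larger. By eqs.~(\ref{defect}) and (\ref{second}),
\[
\|(\bar z-H_B)V\psi\|\leq\|(z-H_R)\psi\|+2y+a\leq20\,x+25.51 .
\]
The scalar product of eq.~(\ref{first}) with the unit vector $V\psi$ then yields
\[
20\leq x\,\|(\bar z-H_B)V\psi\|+\|\Sigma\phi\|\leq20\,x^2+26.63\,x+0.21 ,
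\]
where we used $\|\Sigma\phi\|\leq x+\delta$. By eq.~(\ref{small}) the right side is less than $19.95$. This contradiction proves Lemma 2.

The formula for the inverse of a block matrix now shows that $z-K$ is invertible on ${\cal H}_r$ throughout the strip, with
\begin{equation}
\|(z-K)^{-1}\|_{{\cal H}_r}\leq\|R\|+(1+\lambda\|R\|)^2\|F^{-1}\|\leq N_r,
\qquad N_r=10^5\cdot34^{4r}. \label{resolvent}
\end{equation}
For $r=L$ the bound $N_r$ follows directly from eq.~(\ref{trail}). As $K$ has no eigenvalue with positive imaginary part, all its eigenvalues on these spaces lie below the strip.

\subsection{Time dependence}

We pass from the resolvent to the motion by the standard Plancherel argument for the Gearhart--Pr\"uss theorem (see Helffer and Sj\"ostrand 2010). Let $\chi$ be a unit vector in ${\cal H}_r$, with $r\geq1$. For $\im z\geq-\frac1{10}$ we have $\int_0^\infty e^{izt}U(t)\chi\,dt=i(z-K)^{-1}\chi$. For real $E$, the resolvent identity and eq.~(\ref{resolvent}) give
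\[
\|(E-\tfrac i{10}-K)^{-1}\chi\|\leq(1+1.1N_r)\,\|(E+i-K)^{-1}\chi\| .
\]
Squaring, integrating over $E$ and using Plancherel's theorem on both sides, we obtain
\[
\int_0^\infty e^{t/5}\|U(t)\chi\|^2dt
\leq(1+1.1N_r)^2\int_0^\infty e^{-2t}\|U(t)\chi\|^2dt\leq\tfrac12(1+1.1N_r)^2 .
\]
Since $\|U(t)\chi\|$ does not increase, the interval $[t-1,t]$ contributes at least $e^{(t-1)/5}\|U(t)\chi\|^2$ to the first integral when $t\geq1$. Hence $\|U(t)\chi\|\leq(2+N_r)e^{-t/10}$. This is trivially true for $t<1$ as well. Now $2+N_r\leq e^{15(r+1)}$. Including eq.~(\ref{odd}), we have shown that under condition (\ref{disc})
\begin{equation}
\|U(t)\|_{{\cal H}_r}\leq e^{15(r+1)-t/10}\qquad(0\leq r\leq L,\ t\geq0). \label{matched}
\end{equation}

\section{Hard and soft walls}

\subsection{Arbitrary coupling}

The estimate (\ref{matched}) was proved on a disc of complex values of $\sigma$ so that it could be extended by analyticity. Fix $t\geq0$ and unit vectors $\chi,\chi'$ in ${\cal H}_r$. The amplitude $M=\langle\chi',e^{-itK(\sigma)}\chi\rangle$ is holomorphic in $\sigma$ and bounded by $1$ in the lower half plane. The variable
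\[
u=\frac{\sigma+i}{\sigma-i}
\]
maps this half plane onto the unit disc. Since $|\sigma+i|=2|u|/|1-u|$, condition (\ref{disc}) holds whenever $|u|\leq1/21$.

By Hadamard's three circles theorem, the logarithm of the maximum of $|M|$ on a circle about $u=0$ is a convex function of the logarithm of the radius. Using the radius $1/21$ and a radius tending to $1$, we find
\[
|M|\leq e^{\omega[15(r+1)-t/10]},\qquad\omega=\min\Big(1,\frac{\ln(1/|u|)}{\ln21}\Big).
\]
At $\sigma=-i\gamma$ we have $|u|=(1-\kappa)/(1+\kappa)$, so that $\ln(1/|u|)\geq2\kappa$. Since $\ln21<3.2$, it follows that $5\kappa/8\leq\omega\leq1$. From now on $\sigma=-i\gamma$, and for every $\gamma>0$ we have
\begin{equation}
\|U(t)\|_{{\cal H}_r}\leq e^{15(r+1)-\nu t},\qquad\nu=\frac\kappa{16}. \label{decay}
\end{equation}

\subsection{Asymptotic rate}

By eq.~(\ref{decay}), every eigenvalue of $K$ on $\Omega^\perp$ has $\im E\leq-\nu$. Equation (\ref{reduce}) gives $\Delta\geq\kappa/16$. In particular the zero eigenvalue of $\cal L$ is simple, and the stationary state is unique.

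For the upper bound, consider the two configurations $\ket{0,1_s,0,\dots,0}$ and $\ket{2_s,0,\dots,0}$. They span a subspace invariant under $K$, with eigenvalues $s-iy$, where
\[
y^2-\gamma y+\lambda^2=0 .
\]
If $\gamma\leq2\lambda$, both roots have real part $\gamma/2\leq2\lambda^2/\gamma$. If $\gamma>2\lambda$, they are positive with sum $\gamma$ and product $\lambda^2$, so the smaller one is at most $2\lambda^2/\gamma<\gamma/2$. Since $2\lambda^2=800$, Theorem 1 is proved.

\subsection{Loss of memory}

Let $p(t)=1-\bra\Omega\rho(t)\ket\Omega$ be the probability that the chain is not empty. Then
\begin{equation}
p(t)\leq\tfrac12\big\|\rho(t)-\ket\Omega\bra\Omega\big\|_1\leq\sqrt{p(t)} . \label{fidelity}
\end{equation}
The first inequality follows by measuring the projector on $\Omega$. The second is an equality for pure states and extends to mixtures by convexity of the norm and concavity of the square root.

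\subsubsection{Upper bound}

We construct an observable whose mean decays exponentially. On the eigenspace $Q=q$, for $1\leq q\leq2^{L+1}-2$, put
\[
Y_q=1+\nu\int_0^\infty e^{\nu t}\,U(t)^\dagger U(t)\,dt .
\]
By eq.~(\ref{decay}) the integral converges and $1\leq Y_q\leq b_q$, where $b_q=e^{31(r(q)+1)}$. We have $i(K^\dagger-K)=-2\gamma P$, and $i(K^\dagger U^\dagger U-U^\dagger UK)$ is the time derivative of $U^\dagger U$. Integration by parts therefore gives
\begin{equation}
i(K^\dagger Y_q-Y_qK)=-2\gamma P-\nu Y_q . \label{lyap}
\end{equation}

Let $c_q=\prod_{0<q'<q}b_{q'}$. Define $Y$ to be $c_qY_q$ on the eigenspace $Q=q$, and $0$ on $\Omega$. On all charges smaller than $q$ we have $Y\leq c_q$. Each $C_\alpha$ lowers the charge by a definite positive amount. Hence $\sum_\alpha C_\alpha^\dagger YC_\alpha$ commutes with $Q$ and is at most $c_qP$ on the eigenspace $Q=q$. With eq.~(\ref{lyap}), this yields
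\[
i(K^\dagger Y-YK)+2\gamma\sum_\alpha C_\alpha^\dagger YC_\alpha\leq-\nu Y .
\]
By eq.~(\ref{split}), the mean of the left side is $d\tr(Y\rho)/dt$. As $Y\geq1-\ket\Omega\bra\Omega$, we conclude that $p(t)\leq\|Y\|e^{-\nu t}$.

For any integer $N\geq1$, $\sum_{q=1}^N(r(q)+1)=\sum_{j\geq0}\lfloor N/2^j\rfloor\leq2N$. Thus $\|Y\|\leq\prod_qb_q\leq\exp(124\cdot2^L)$, and for every initial state
\begin{equation}
\tfrac12\big\|\rho(t)-\ket\Omega\bra\Omega\big\|_1\leq\exp\Big(62\cdot2^L-\frac{\kappa t}{32}\Big).
\end{equation}
This gives $\kappa\tau(\epsilon)\leq1984\cdot2^L+32\ln(1/\epsilon)$, and hence the upper bound in eq.~(\ref{time}).

\subsubsection{Lower bound}

Let the chain start from a configuration with $n_0=0$ and $n_j=2$ elsewhere. Its charge is $q_0=2^{L+1}-4\geq2^L$. Denoting means by brackets, eq.~(\ref{master}) and the Cauchy--Schwarz inequality give
\[
\frac{d\langle P\rangle}{dt}=\langle i[h_{0,1},P]\rangle-2\gamma\langle P\rangle
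\leq2a\sqrt{\langle P\rangle}-2\gamma\langle P\rangle
\leq\frac{a^2}\gamma-\gamma\langle P\rangle .
\]
Initially $\langle P\rangle=0$, so $\langle P\rangle\leq\min(1,a^2/\gamma^2)$ at all times. Consequently
\[
\frac{d\langle Q\rangle}{dt}=-2\gamma\langle n_0\rangle\geq-4\gamma\langle P\rangle\geq-4a^2\kappa .
\]
The charge never exceeds $q_0$, so that $p(t)\geq\langle Q\rangle/q_0\geq1-4a^2\kappa t/2^L$. For $\epsilon\leq1/2$, eq.~(\ref{fidelity}) then requires
\begin{equation}
2^L\leq8a^2\kappa\tau(\epsilon)\leq5096\,\kappa\tau(\epsilon). \label{lowone}
\end{equation}

Let the chain start instead from an eigenvector of $K$ in $\Omega^\perp$ with $\im E=-\Delta$. When the solution of eq.~(\ref{master}) is expanded in powers of the second term of eq.~(\ref{split}), every term is a positive operator. Hence $\rho(t)\geq U(t)\rho(0)U(t)^\dagger$ and $p(t)\geq e^{-2\Delta t}$. Since $\Delta\leq800\kappa$,
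\begin{equation}
\ln(1/\epsilon)\leq1600\,\kappa\tau(\epsilon). \label{lowtwo}
\end{equation}
Adding eqs.~(\ref{lowone}) and (\ref{lowtwo}) completes the proof of Theorem 2.

\section{Conclusions}

One absorbing site can erase every initial state of an arbitrarily long Hamiltonian chain, at an asymptotic rate that stays bounded away from zero. Locality, bounded interactions, translation invariance and conservation of energy in the bulk do not together imply the bound of order $1/L$ on the gap, nor any other bound that tends to zero.

The two regimes described by de Hemptinne (1999) appear here with bounds that are uniform in the size of the system. For weak coupling the rate is of order $\gamma$ and is set by the wall. For strong coupling it is limited by the delivery of excitations to the wall. It does not level off, however, but falls as $1/\gamma$, so a more absorbing wall need not give faster relaxation. This is the Zeno effect (Misra and Sudarshan 1977). A similar exchange of $\gamma$ and $1/\gamma$ is known for the boundary damped Ising chain (Zheng {\em et al.} 2022).

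The results concern a quantum chain and a wall that only absorbs. They make no assertion about classical gases, and we have not determined whether the gap stays open when the wall also emits, as it would at positive temperature. The total relaxation time of the present chain is exponential in $L$. Whether a size independent gap can be combined with the shortest time allowed by the speed of signals, of order $L$, remains open.

\section*{References}
\begingroup
\setlength{\parindent}{0pt}

Abou--Chacra R., Anderson P.~W. and Thouless D.~J. (1973), J. Phys. C {\bf 6}, 1734.

Brinkman W.~F. and Rice T.~M. (1970), Phys. Rev. B {\bf 2}, 1324.

de Hemptinne X. (1999), {\em Past events never come back}, arXiv preprint, March 1999.

Gorini V., Kossakowski A. and Sudarshan E.~C.~G. (1976), J. Math. Phys. {\bf 17}, 821.

Haga T., Nakagawa M., Hamazaki R. and Ueda M. (2021), Phys. Rev. Lett. {\bf 127}, 070402.

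Helffer B. and Sj\"ostrand J. (2010), {\em From resolvent bounds to semigroup bounds}, arXiv:1001.4171.

Kane C.~L., Lee P.~A. and Read N. (1989), Phys. Rev. B {\bf 39}, 6880.

Landi G.~T., Poletti D. and Schaller G. (2022), Rev. Mod. Phys. {\bf 94}, 045006.

Lian B. (2023), Phys. Rev. B {\bf 107}, 115171.

Lieb E.~H. and Robinson D.~W. (1972), Commun. Math. Phys. {\bf 28}, 251.

Lindblad G. (1976), Commun. Math. Phys. {\bf 48}, 119.

Misra B. and Sudarshan E.~C.~G. (1977), J. Math. Phys. {\bf 18}, 756.

Mori T. and Shirai T. (2020), Phys. Rev. Lett. {\bf 125}, 230604.

Prosen T. (2008), New J. Phys. {\bf 10}, 043026.

Sala P., Lehmann J., Rakovszky T. and Pollmann F. (2022), Phys. Rev. Lett. {\bf 129}, 170601.

Shibata N. and Katsura H. (2020), {\em Quantum Ising chain with boundary dephasing}, arXiv:2006.00746.

Torres J.~M. (2014), Phys. Rev. A {\bf 89}, 052133.

Wang C., Balasubramanian S., Han Y., Lake E., Chen X. and Yang Z.-C. (2025), {\em Exponentially slow thermalization in 1D fragmented dynamics}, arXiv:2501.13930.

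Zheng Z.-Y., Wang X. and Chen S. (2022), {\em Exact solution of the boundary-dissipated transverse field Ising model: structure of Liouvillian spectrum and dynamical duality}, arXiv:2212.04785.

Zhou Y.-N. (2026), {\em Universal predictors for mixing time more than Liouvillian gap}, arXiv:2601.06256.

\v{Z}nidari\v{c} M. (2015), Phys. Rev. E {\bf 92}, 042143.

\endgroup
\end{document}
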